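\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PV}{\mathbb{P}(V)}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\PU}{\mathrm{PU}}
\DeclareMathOperator{\tr}{tr}

\title[The Rayleigh law for quantum invariants]{A short proof of the
Rayleigh law for quantum invariants of random 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield and Wong proved that, at each prime level $r\geq 5$, the absolute
value of the $\mathrm{SO}(3)$ quantum invariant of a random 3-manifold has a
Rayleigh distribution. Their proof rests on the density theorem of Freedman,
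Larsen, and Wang. We give a short proof from the basic properties of the TQFT.
It shows that the handlebody group acts irreducibly on the orthogonal
complement of the vacuum vector, which is the tangent space to projective space
at the vacuum. The density theorem itself follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Witten--Reshetikhin--Turaev topological quantum field theories (TQFTs)
attach a complex number $Z(M)$ to every closed oriented 3-manifold, and one can
ask how large this number usually is. Dunfield and Wong \cite{DW} answered this
for the random 3-manifolds of Dunfield and Thurston \cite{DT}, which come from
long random walks in mapping class groups of large genus (see
Section~\ref{sec-model}). We give a new proof of their theorem:

\begin{theorem}[Dunfield--Wong]\label{thm-main}
For every prime $r\geq 5$, the absolute value of the level $r$ invariant $Z(M)$
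of the $\mathrm{SO}(3)$ theory has, for a random 3-manifold $M$, the Rayleigh
distribution of mean $\sqrt{\pi}/2$. That is,
\[
P\{|Z(M)|\geq x\}=e^{-x^2}\quad\text{for all } x\geq 0.
\]
\end{theorem}

The difficult input in \cite{DW} is the theorem that the mapping class group has
dense image in the projective unitary group of the TQFT vector space $V$. This
is due to Freedman, Larsen, and Wang \cite{FLW} for $r=5$, and to Larsen and
Wang \cite{LW} in general. Larsen and Wang show that $V$ is tensor
indecomposable, using the representation theory of
$\mathrm{SL}_2(\mathbb{F}_r)$ and induction on the genus. They deduce that the
identity component of the closure of the image is simple, and then eliminate the
unwanted simple groups and highest weights. Detcherry, Godfard, and Santharoubane
\cite{DGS} recently gave a second proof, which also covers punctured surfaces. It
too passes through tensor indecomposability and simplicity, and it then uses
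Howe's classification of weight-multiplicity-free representations.

Our proof needs none of these steps, and it treats all prime levels $r\geq5$ and
all genera $g\geq 2$ at once. The number $|Z(M)|$ depends only on where the gluing
map sends one point $[v]$ of the projective space $\PV$, the line of the vacuum
vector. We therefore study the orbit of that point, through the following
property of its stabilizer, which to our knowledge is new.

\begin{theorem}\label{thm-irred}
Let $r\geq5$ be prime and $g\geq 2$. The handlebody group preserves no real
linear subspace of $v^\perp$ other than $0$ and $v^\perp$.
\end{theorem}

The closure of the orbit of $[v]$ is a compact manifold, and its tangent space at
$[v]$ is such a subspace. So the orbit is finite or dense, and the trace of one
$2\times 2$ matrix shows that it is not finite. Theorem~\ref{thm-main} then
reduces to the distribution of one coordinate of a random unit vector. The only
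Lie theory involved is that the orbits of a closed group of unitary
transformations are submanifolds.

\subsection{Outline}
Section~\ref{sec-model} fixes the random model. Section~\ref{sec-vac} lists the
standard facts about the TQFT that we assume, proves Theorem~\ref{thm-irred},
and deduces that the orbit of $[v]$ is dense. Section~\ref{sec-dist} completes
the proof of Theorem~\ref{thm-main}. Section~\ref{sec-dense}, which is not needed
for that proof, recovers the full density theorem.

\subsection{Acknowledgments}
Several ideas below are borrowed. Separating basis vectors by the eigenvalues of
Dehn twists, and connecting them by skein operators, is the method of Roberts
\cite{Rob}. Lemma~\ref{lem-blocks} is essentially the genus zero case of known
irreducibility theorems \cite{KS,KM,God}, though we prove it directly. Linking
two block decompositions through a common basis vector is a device used by
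Kuperberg and Ming \cite{KM}. The image of the mapping class group was first
shown to be infinite by Funar \cite{Fun}, and Lemma~\ref{lem-infinite} is a
version of Masbaum's example \cite{Mas}. The ``finite or dense'' dichotomy is an
analogue for orbits of Larsen's alternative \cite{Katz}. Lemma~\ref{lem-equi} is a
variant of the Kawada--It\^o theorem \cite{KI}, and the calculations following
it are essentially those of \cite{DW}.

\section{The random model}\label{sec-model}

Let $H$ be a handlebody of genus $g\geq 2$, let $\Sigma=\partial H$, and let
$\Gamma$ be the mapping class group of $\Sigma$. Each $f\in\Gamma$ gives a closed
manifold $M_f=H\cup_f(-H)$. Choose a probability measure on $\Gamma$ whose support
$T$ is finite and generates $\Gamma$, and let $w_\ell$ be a product of $\ell$
independent samples from it. We do not require $T$ to be symmetric or to contain
the identity.

As in \cite{DW}, Theorem~\ref{thm-main} is a statement about two successive weak
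limits. First, as $\ell\to\infty$, the law of $|Z(M_{w_\ell})|$ converges to a
measure $\nu_g$ that does not depend on the generators. Second, as $g\to\infty$,
the measures $\nu_g$ converge to the Rayleigh distribution.

\section{WRT invariants via the vacuum vector}\label{sec-vac}

Fix a prime $r\geq5$, and put
\[
\zeta=e^{2\pi i/r},\qquad \mu=\frac{2}{\sqrt r}\sin\frac{\pi}{r}<1,\qquad
\Lab=\{0,2,\dots,r-3\}.
\]
We use the skein theory of \cite{BHMV} at $A=\pm ie^{2\pi i/4r}$, with the sign
for which $A$ has order $2r$. The sign does not affect graphs with even labels, so
$Z$ is the invariant studied in \cite{DW}. In particular $Z(S^3)=\mu$ and
$Z(\#_g S^1\times S^2)=\mu^{1-g}$. We write $K$ for the Kauffman bracket in
$S^3$. Its value on a $0$-framed unknot labeled $a\in\Lab$ is
$\sin\frac{(a+1)\pi}{r}/\sin\frac\pi r$.

All links and graphs are framed. A triple $(a,b,c)\in\Lab^3$ is \emph{admissible}
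if it satisfies the triangle inequalities and $a+b+c\leq 2r-4$. A labeling of the
edges of a trivalent graph is admissible if it is so at each vertex. A
\emph{spine} of $H$ is a trivalent graph with regular neighborhood $H$. A
\emph{meridian} is an essential simple closed curve on $\Sigma$ bounding a disc in
$H$; every meridian is dual to an edge of some spine. The \emph{handlebody group}
$\Hb\leq\Gamma$ consists of the classes that extend over $H$.

We assume the following basic properties of the TQFT. They hold at all odd
levels; see \cite{BHMV}, and also \cite{MR} for the action of $\Gamma$ and
\cite{Tur} for unitarity.

\begin{enumerate}
\item[(a)] \emph{Skeins.} Links and admissibly labeled graphs in $H$ define
vectors, subject to the Kauffman relations, in a finite-dimensional Hilbert
space $V$. The product $\langle x,y\rangle$ is the invariant of the double
$H\cup(-H)$ containing $x$ and the mirror image $\bar y$. The \emph{vacuum vector}
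$v$ is the empty link, scaled to have length $1$.

\item[(b)] \emph{Bases.} The admissible labelings of any spine form an orthogonal
basis of $V$. Their number is given by the Verlinde formula
\[
d_g=\Big(\frac r4\Big)^{g-1}\sum_{j=1}^{(r-1)/2}\Big(\sin\frac{\pi j}{r}\Big)^{2-2g}.
\]

\item[(c)] \emph{Mapping classes.} There is a homomorphism
$\rho\colon\Gamma\to\PU(V)$ with
\begin{equation}\label{eq-Z}
|Z(M_f)|=\mu^{1-g}\,|\langle\rho(f)v,v\rangle|.
\end{equation}
On $\Hb$ it lifts to the unitary action given by moving skeins in $H$, which fixes
$v$. If a meridian $\gamma$ is dual to an edge of a spine, the Dehn twist
$t_\gamma$ multiplies each basis vector by $\theta_a=\zeta^{a(a+2)/4}$, where $a$ is
the label of that edge. Adding a copy of $\gamma$ to the skein also multiplies
the basis vector by a scalar that depends only on $a$.

\item[(d)] \emph{Cutting spheres.} Suppose a sphere in a closed 3-manifold meets
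a labeled graph in exactly two points, both labeled $a\in\Lab$. Cut along the
sphere, and cap off each side by a ball containing an unknotted arc labeled $a$.
This multiplies the invariant by a nonzero constant depending only on $a$. (The
space of this marked sphere is one-dimensional.)

\item[(e)] \emph{Nondegeneracy.} If a skein $x$ in a handlebody $N\subset S^3$
defines a nonzero vector, then $K(x\cup L)\neq0$ for some link $L$ in
$S^3\setminus N$. (The links in a connected 3-manifold span the space of its
boundary, and the gluing pairing is nondegenerate.)
\end{enumerate}

Since $r$ is prime, \emph{the numbers $\theta_a$ for $a\in\Lab$ are distinct}.
Indeed $\theta_{2k}=\zeta^{k(k+1)}$, and for $0\leq l<k\leq (r-3)/2$ both factors of
$k(k+1)-l(l+1)=(k-l)(k+l+1)$ lie strictly between $0$ and $r$.

\subsection{The action of the handlebody group}
A \emph{cut system} is a sequence $D=(D_1,\dots,D_g)$ of disjoint discs that cut
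$H$ into a ball $B$. The group $\Hb$ is transitive on cut systems. For
$\mathbf a\in\Lab^g$, let the \emph{block} $V(D,\mathbf a)$ be the subspace on
which, for each $i$, the twist about $\partial D_i$ acts by $\theta_{a_i}$. If a
spine has an edge dual to each $D_i$, this block is spanned by the basis vectors
with labels $a_1,\dots,a_g$ on those edges. Thus $V$ is the orthogonal sum of the
blocks of $D$, and $V(D,\mathbf 0)=\C v$. Every block is nonzero: take a spine
consisting of $g$ loops joined by a tree, and label the tree by $0$.

Let $S\subset\partial B$ be the planar surface obtained by cutting $\Sigma$ along
the curves $\partial D_i$. Suppose $x$ and $y$ are labeled spines in
$V(D,\mathbf a)$ as above, and let $x_B$ and $y_B$ be the labeled trees that they
leave in $B$. Apply (d) to the $g$ spheres obtained by doubling the $D_i$. This
turns the double of $H$ into $B\cup(-B)=S^3$. So for every link $L$ in a collar of
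$S$,
\begin{equation}\label{eq-cut}
\langle x\cup L,\,y\rangle=C_{\mathbf a}\,K(x_B\cup L\cup\bar y_B),
\end{equation}
where $C_{\mathbf a}\neq0$ does not depend on $x$, $y$, or $L$.

\begin{lemma}\label{lem-blocks}
For any cut system $D$, every $\Hb$-invariant complex subspace $W\subset V$ is a
sum of blocks of $D$.
\end{lemma}

\begin{proof}
Fix a spine with an edge dual to each $D_i$. Its basis vectors are joint
eigenvectors for the twists dual to its edges, and no two have the same list of
eigenvalues. Hence $W$ is spanned by basis vectors. Let $x\in W$ and $y$ be basis
vectors in the same block. To prove that $y\in W$, it suffices to find a vector of
$W$ that is not orthogonal to $y$.

By (c) and the distinctness of the $\theta_a$, adding a meridian $\gamma$ to a skein
is a polynomial in $t_\gamma$, and so preserves $W$. Every essential simple closed
curve in $S$ is a meridian, since it bounds a disc in $B$. The Kauffman relations
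resolve any link $L$ in a collar of $S$ into disjoint unions of such curves.
Therefore $x\cup L\in W$ for every such $L$.

Now $x_B\cup\bar y_B$ is a connected trivalent graph in $S^3$ with an admissible
labeling. By (b), it defines a nonzero vector for its own regular neighborhood $N$.
The complement of $N$ is the union of the collars of $S$ in $B$ and in $-B$, so it
is a product $S\times I$. By (e), some link $L$ in a collar of $S$ has
$K(x_B\cup L\cup\bar y_B)\neq0$. Then $\langle x\cup L,y\rangle\neq0$ by
(\ref{eq-cut}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-irred}]
First let $W\subset v^\perp$ be a nonzero invariant complex subspace, and let $J$
be the set of $\mathbf a\in\Lab^g$ with $V(D,\mathbf a)\subset W$. By
Lemma~\ref{lem-blocks}, $J$ contains a nonzero tuple. Since $\Hb$ is transitive on
cut systems, $J$ does not depend on $D$. In particular it is closed under permuting
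entries. We claim it is also closed under the move
\[
(a,b,a_3,\dots,a_g)\longmapsto(a,c,a_3,\dots,a_g)
\qquad\text{for $(a,b,c)$ admissible.}
\]
Take a spine consisting of a theta graph joined by a tree to $g-2$ loops. Label
the three edges of the theta graph by $a,b,c$, the loops by $a_3,\dots,a_g$, and the
tree by $0$. The loops together with any two edges of the theta graph are dual to a
cut system. So this basis vector lies in a block indexed by the first tuple, and
also in a block indexed by the second. If $W$ contains the first block, then it
meets the second nontrivially, and so contains it by Lemma~\ref{lem-blocks}. This
proves the claim.

For labels $a\leq b$ the triple $(a,b,b-a)$ is admissible. We may therefore run the
Euclidean algorithm within $J$, and reach a tuple $(a,0,\dots,0)$ with $a\neq0$.
Since $(a,0,a)$ and $(a,a,2)$ are admissible, we can change its second entry to $a$
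and then to $2$. Running the Euclidean algorithm again gives $(2,0,\dots,0)\in J$.
Thus all nonzero invariant complex subspaces of $v^\perp$ contain one and the same
nonzero block. The orthogonal complement of $W$ in $v^\perp$ is invariant, so it
must be zero. Hence $W=v^\perp$.

Now suppose $W$ is an invariant real subspace other than $0$ and $v^\perp$. The
complex case gives $W\cap iW=0$ and $W+iW=v^\perp$. In a real basis of $W$, every
element of $\Hb$ then acts on $v^\perp$ by a real matrix, so the product of its
distinct eigenvalues is real. But the eigenvalues on $v^\perp$ of the twist about
$\partial D_1$ are exactly the $\theta_a$. With $n=(r-1)/2$, their product is
\[
\prod_{k=0}^{n-1}\zeta^{k(k+1)}=\zeta^{(n-1)n(n+1)/3}.
\]
As $0<n-1<n+1<r$ and $r$ is an odd prime, this number is not real, which is a
contradiction.
\end{proof}

\subsection{The orbit of the vacuum}
The second ingredient is a calculation in a block of dimension two.

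\begin{lemma}\label{lem-infinite}
The image of $\Hb$ in $\mathrm U(V)$ is infinite.
\end{lemma}

\begin{proof}
View $H$ as a thickened disc with $g$ holes, where $D_i$ runs from the $i$th hole
to the outer boundary. Let $E=V(D,(r-3,r-3,0,\dots,0))$. Around the first two holes
we may use either a planar dumbbell or a planar theta graph as spine, and the rest of
the spine must be labeled $0$. In both cases the middle edge can only be labeled $0$
or $2$. So $\dim E=2$, and the twists dual to the two middle edges act on $E$ as
\[
t=\zeta^2I+(1-\zeta^2)p,\qquad t'=\zeta^2I+(1-\zeta^2)q.
\]
Here $p$ and $q$ are the orthogonal projections onto the basis vectors $x$ and $y$
whose middle edge is labeled $0$. Thus $x$ consists of a circle around each of the
two holes, and $y$ is one circle around both, with all circles labeled $r-3$.

In $B$, the skeins $x_B$ and $y_B$ are the two crossingless pairings of four points.
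Gluing either to its own mirror image gives a two-component unlink, while gluing one
to the mirror image of the other gives an unknot. The unknot labeled $r-3$ has bracket
$\delta=2\cos(\pi/r)$, so (\ref{eq-cut}) gives
\[
\tr(pq)=\frac{|\langle x,y\rangle|^2}{\langle x,x\rangle\langle y,y\rangle}
=\delta^{-2}.
\]
Put $s=\zeta+\zeta^{-1}$, so that $\delta^2=2+s$ and $|1-\zeta^2|^2=4-s^2$. Then
\[
\tr(t^{-1}t')=2-|1-\zeta^2|^2\,(1-\delta^{-2})=s^2-s.
\]
One Galois conjugate of $s$ is $-2\cos(\pi/r)<-1$, so this trace has a conjugate
greater than $2$. It is therefore not a sum of two roots of unity, and $t^{-1}t'$ has
infinite order.
\end{proof}

\begin{proposition}\label{prop-orbit}
The $\Gamma$-orbit of $[v]$ is dense in $\PV$.
\end{proposition}

\begin{proof}
Let $G$ be the closure of $\rho(\Gamma)$ in $\PU(V)$. The closure of the orbit is
$X=G\cdot[v]$. As an orbit of a compact Lie group, it is a compact submanifold of
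$\PV$. In the chart $u\mapsto[v+u]$, where $u\in v^\perp$, the group $\Hb$ acts by
its linear action on $v^\perp$, because it fixes $v$. So the tangent space of $X$ at
$[v]$ is an $\Hb$-invariant real subspace of $v^\perp$. By Theorem~\ref{thm-irred}, it
is $v^\perp$ or $0$. In the first case $X$ is both open and closed, so $X=\PV$.

In the second case $X$ is finite. Choose $f$ with $M_f=S^3$. By (\ref{eq-Z}), the
number $|\langle\rho(f)v,v\rangle|=\mu^g$ lies strictly between $0$ and $1$, so $X$
contains a point $[v+u]$ with $0\neq u\in v^\perp$. The set $\Hb u$ is then finite, and
it spans $v^\perp$ by Theorem~\ref{thm-irred}. Hence $\Hb$ acts on $V$ through a
finite group, contrary to Lemma~\ref{lem-infinite}.
\end{proof}

\section{The limiting distribution of $|Z(M)|$}\label{sec-dist}

We first let $\ell\to\infty$ with the genus fixed. The \emph{uniform measure} on $\PV$
is the $\PU(V)$-invariant probability measure.

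\begin{lemma}\label{lem-equi}
As $\ell\to\infty$, the law of $\rho(w_\ell)[v]$ converges weakly to the uniform
measure on $\PV$.
\end{lemma}

\begin{proof}
Let $F_k$ be the space of functions of mean zero on $\PV$ that are given on unit vectors
$z$ by polynomials of bidegree $(k,k)$ in $z$ and $\bar z$. It is finite-dimensional, and
$\PU(V)$ acts on it preserving the $L^2$ norm. By the Stone--Weierstrass theorem, it is
enough to show that the expectation of $\phi(\rho(w_\ell)[v])$ tends to $0$ for all $k$
and all $\phi\in F_k$. This expectation is $(Q^\ell\phi)([v])$, where $Q\phi$ is the
weighted average of $\phi\circ\rho(t)$ over $t\in T$. So we need only show that all
eigenvalues of $Q$ on $F_k$ have modulus less than $1$.

Suppose $Q\phi=\lambda\phi$ with $\phi\neq0$ and $|\lambda|\geq1$. The functions being
averaged all have the same norm as $\phi$. Strict convexity of the norm forces
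$|\lambda|=1$ and $\phi\circ\rho(t)=\lambda\phi$ for every $t\in T$. Then $|\phi|$ is
$\Gamma$-invariant, so it is a nonzero constant by Proposition~\ref{prop-orbit}. Each
$\rho(t)$ fixes a point of $\PV$, namely an eigenline, and evaluating there gives
$\lambda=1$. So $\phi$ itself is invariant, and hence is a nonzero constant. This is
impossible, since $\phi$ has mean zero.
\end{proof}

\begin{theorem}\label{thm-genus}
For each $g\geq2$, the law of $|Z(M_{w_\ell})|$ converges weakly, as $\ell\to\infty$, to
the probability measure $\nu_g$ on $[0,\mu^{1-g}]$ with
\[
\nu_g\big([x,\infty)\big)=\big(1-\mu^{2g-2}x^2\big)^{d_g-1}
\quad\text{for } 0\leq x\leq\mu^{1-g}.
\]
\end{theorem}

\begin{proof}
By (\ref{eq-Z}) and Lemma~\ref{lem-equi}, the limit is the law of $\mu^{1-g}|z_1|$, where
$z$ is a uniformly random unit vector in $\C^{d_g}$. The point
$(|z_1|^2,\dots,|z_{d_g}|^2)$ is uniform on the standard simplex, so
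$P\{|z_1|^2\geq y\}=(1-y)^{d_g-1}$ for $0\leq y\leq1$.
\end{proof}

It remains to let the genus grow.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
As $g\to\infty$ we have $\mu^{2g-2}\to0$. The Verlinde formula gives
\[
d_g\,\mu^{2g-2}=\sum_{j=1}^{(r-1)/2}
\left(\frac{\sin(\pi/r)}{\sin(\pi j/r)}\right)^{2g-2}\longrightarrow 1,
\]
since the ratio is $1$ for $j=1$ and is smaller for every other $j$. So for each fixed
$x\geq0$, Theorem~\ref{thm-genus} yields
\[
\lim_{g\to\infty}\nu_g\big([x,\infty)\big)
=\lim_{g\to\infty}\big(1-\mu^{2g-2}x^2\big)^{d_g-1}=e^{-x^2}.
\]
Thus $\nu_g$ converges weakly to the Rayleigh distribution with this tail, whose mean is
$\int_0^\infty e^{-x^2}\,dx=\sqrt\pi/2$.
\end{proof}

\section{Density and surface bundles}\label{sec-dense}

Dunfield and Wong also found the Rayleigh distribution for random surface bundles
\cite[Section~5]{DW}. There $|Z|$ is the absolute value of the trace of $\rho(f)$, so
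their argument needs the density of the whole image and not just of one orbit. This too
follows from Section~\ref{sec-vac}.

\begin{theorem}[Freedman--Larsen--Wang, Larsen--Wang]
If $r\geq5$ is prime and $g\geq2$, then $\rho(\Gamma)$ is dense in $\PU(V)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-orbit}, the closure $G$ is transitive on $\PV$. So its Lie
algebra $\mathfrak g\subset\mathfrak{su}(V)$ contains some $\xi\neq0$, and after
conjugating by $G$ we may assume $\xi v=\lambda v$ with $\lambda\neq0$. Average the
conjugates of $\xi$ over the closure of the image of $\Hb$. The result lies in
$\mathfrak g$ and still sends $v$ to $\lambda v$. By Theorem~\ref{thm-irred} and Schur's
lemma, it is scalar on $v^\perp$. It is therefore a nonzero real multiple of
$i(p-I/d_g)$, where $p$ is the orthogonal projection onto $\C v$. By transitivity,
$\mathfrak g$ contains $i(p-I/d_g)$ for every orthogonal projection $p$ of rank one.
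These elements span $\mathfrak{su}(V)$, so $G=\PU(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
Topology 34 (1995), 883--927.

\bibitem{DGS} R.~Detcherry, P.~Godfard, and R.~Santharoubane,
\emph{On the density and surjectivity of $\mathrm{SO}(3)$-Witten--Reshetikhin--Turaev
quantum representations}, preprint (2026), arXiv:2607.09633.

\bibitem{DT} N.~M. Dunfield and W.~P. Thurston,
\emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem{DW} N.~M. Dunfield and H.~Wong,
\emph{Quantum invariants of random 3-manifolds}, Algebr. Geom. Topol. 11 (2011),
2191--2205; arXiv:1009.1653.

\bibitem{FLW} M.~H. Freedman, M.~J. Larsen, and Z.~Wang,
\emph{The two-eigenvalue problem and density of Jones representation of braid groups},
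Comm. Math. Phys. 228 (2002), 177--199.

\bibitem{Fun} L.~Funar,
\emph{On the TQFT representations of the mapping class groups},
Pacific J. Math. 188 (1999), 251--274.

\bibitem{God} P.~Godfard,
\emph{Rigidity of Fibonacci representations of mapping class groups},
arXiv:2303.15366, Appendix~A.

\bibitem{Katz} N.~M. Katz,
\emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils},
in: Contributions to automorphic forms, geometry, and number theory,
Johns Hopkins Univ. Press (2004), 521--560.

\bibitem{KI} Y.~Kawada and K.~It\^o,
\emph{On the probability distribution on a compact group. I},
Proc. Phys.-Math. Soc. Japan (3) 22 (1940), 977--998.

\bibitem{KS} T.~Koberda and R.~Santharoubane,
\emph{Irreducibility of quantum representations of mapping class groups with boundary},
Quantum Topol. 9 (2018), 633--641.

\bibitem{KM} G.~Kuperberg and S.~Ming,
\emph{On TQFT representations of mapping class groups with boundary}, arXiv:1809.06896.

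\bibitem{LW} M.~Larsen and Z.~Wang,
\emph{Density of the $\mathrm{SO}(3)$ TQFT representation of mapping class groups},
Comm. Math. Phys. 260 (2005), 641--658.

\bibitem{Mas} G.~Masbaum,
\emph{An element of infinite order in TQFT-representations of mapping class groups},
Contemp. Math. 233 (1999), 137--139.

\bibitem{MR} G.~Masbaum and J.~D. Roberts,
\emph{On central extensions of mapping class groups}, Math. Ann. 302 (1995), 131--150.

\bibitem{Rob} J.~Roberts,
\emph{Irreducibility of some quantum representations of mapping class groups},
J. Knot Theory Ramifications 10 (2001), 763--767.

\bibitem{Tur} V.~G. Turaev,
\emph{Quantum invariants of knots and 3-manifolds},
de Gruyter Studies in Mathematics 18, de Gruyter (1994).

\end{thebibliography}

\end{document}
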